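\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\gH}{{}^{g}\mathcal{H}_1}
\newcommand{\gh}{{}^{g}H_1}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\len}{len}

\title{Simple circuits and minimum cycle bases\\ in grounded persistent path homology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Grounded persistent path homology (GrPPH) assigns a barcode to a weighted digraph.
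Chaplin, Harrington and Tillmann showed that its features can be represented by circuits, and conjectured that these circuits can be chosen simple.
We prove the conjecture over every field, in a stronger form.
The GrPPH of a weighted digraph is the direct sum of the GrPPH of some of its simple circuits, and the families of circuits giving such a decomposition are exactly the minimum cycle bases for an explicit weight.
We deduce optimal stability bounds for edge subdivision and for a class of edge collapses, and we compute the limiting barcode of every weighted digraph under iterated subdivision.
Simple representatives also exist for the directed flag complex.
Over the integers they need not exist, even when there is no torsion.
\end{abstract}

\section{Introduction}

Networks that carry a flow are naturally modelled by digraphs with positive edge weights.
Path homology~\cite{GLMY1} is an invariant of digraphs that is sensitive to the direction of the edges, and its persistent version~\cite{CM} also takes the weights into account.
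Chaplin, Harrington and Tillmann~\cite{CHT} introduced a variant, \emph{grounded persistent path homology} $\gH(G)$, in which every feature is born at time $0$ and is supported on the input digraph $G$.
To read such a barcode in terms of the network, one would like to know that
\begin{enumerate}
  \item each feature is carried by a single loop that does not meet itself;
  \item the death time of the feature can be measured on that loop alone; and
  \item there is an explicit rule saying which loops occur.
\end{enumerate}
The main theorem of~\cite{CHT} (Theorem~1.1, proved in \S4.3) gives a persistence basis over $\R$ consisting of undirected circuits.
These circuits may repeat vertices and edges.
That they can be chosen simple, which is property (a), is conjectured in~\cite[\S4.3]{CHT}.
In this paper we establish (a)--(c).

The model for such a result comes from the undirected setting.
Gasparovic et al.~\cite{Gas} showed that the one-dimensional intrinsic \v{C}ech barcode of a metric graph records the lengths in a shortest system of loops.
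Virk~\cite{Virk} treated geodesic spaces, and Adams and Coskunuzer~\cite{AC} treated the vertex sets of graphs.
We borrow from this literature the idea of replacing each edge of the filtration by a shortest path.
In a digraph, however, the length of a circuit does not determine its lifetime, and the representatives cannot always be isometrically embedded (Example~\ref{ex:four}).
Relations between parallel directed paths of bounded length appear in the $l$-fundamental groupoids of Di, Ivanov, Mukoseev and Zhang~\cite{DIMZ}.
Generating sets for pairs of parallel paths, built from shortest paths, were studied outside persistence by Acu\~na et al.~\cite{Acu}.

\subsection{Contributions and outline}

Section~\ref{sec:background} recalls the definitions.
A simple circuit $C$ is itself a weighted digraph, and its barcode is a single interval $[0,\sigma(C))$.
We call $\sigma(C)$ the \emph{scale} of $C$; a closed formula is given in~\eqref{eq:scale}.
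It is finite exactly when $C$ is a directed cycle or a \emph{bubble}, that is, a pair of internally disjoint directed paths with the same start and the same end.
Our main result is proved in Section~\ref{sec:interpretation}.

\begin{theorem}\label{thm:intro-main}
Let $G$ be a weighted digraph of circuit rank $m$, and take coefficients in any field.
There are simple circuits $C_1,\dots,C_m$ in $G$ with the following properties.
\begin{enumerate}
  \item The inclusions $C_i\subseteq G$ induce an isomorphism
  \[
    \gH(C_1)\oplus\dots\oplus\gH(C_m)\;\cong\;\gH(G).
  \]
  In particular the $C_i$ form a persistence basis, and the barcode of $G$ consists of the intervals $[0,\sigma(C_i))$.
  \item Each $C_i$ of finite scale consists of at most four shortest paths of $G$, or of one edge and one shortest path.
\end{enumerate}
Moreover, a family of simple circuits satisfies \textup{(a)} if and only if it is a minimum cycle basis for the weight $\sigma$.
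\end{theorem}

Section~\ref{sec:stability} applies this description to stability.
We write $\B(G)$ for the barcode and $d_B$ for the bottleneck distance.

\begin{theorem}\label{thm:intro-stab}
Let $G$ be a weighted digraph.
\begin{enumerate}
  \item Subdividing edges of weight at most $W$ moves $\B(G)$ by at most $W/2$.
  \item Suppose $e=(a,b)$ is the only edge leaving $a$ and the only edge entering $b$, and $(b,a)$ is not an edge. Collapsing $e$ moves $\B(G)$ by at most $w(e)/2$.
  \item Under iterated medial subdivision, the death times converge to half the weights in a minimum cycle basis for the weight $\lambda$. Here $\lambda$ is the length of a directed cycle, the length of the longer side of a bubble, and $\infty$ on all other simple circuits.
\end{enumerate}
The constants in \textup{(a)} and \textup{(b)} are optimal.
\end{theorem}

The bound for (a) in~\cite[\S5.3]{CHT} is $W$.
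The bound for (b) in~\cite[\S5.4]{CHT} also involves the weights of the neighbouring edges, so it does not tend to $0$ with $w(e)$.
The limit in (c) was known to exist, and was computed when $G$ is a single bubble~\cite[\S6.1]{CHT}.

One might hope for a single basis of simple circuits that works over $\Z$, at least when no torsion occurs.
In Section~\ref{sec:examples} we show that this is false: no bounded number of simple circuits per representative suffices (Theorem~\ref{thm:integers}).
We also show there that simple representatives can fail to exist for the non-regular path complex, and for persistent path homology without grounding.
In Appendix~\ref{app:flag} we show that they do exist for the directed flag complex and for a wide class of filtrations.
We then compute the subdivision limit for the directed flag complex of any weighted digraph; in~\cite[Appendix~A]{CHT} convergence was obtained only for acyclic digraphs.

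\subsection{Computations}

The barcode can already be computed by adapting the algorithm of Dey, Li and Wang~\cite{DLW}, as noted in~\cite{CHT}.
Our proof is constructive, and it produces the circuits of Theorem~\ref{thm:intro-main} with polynomially many arithmetic operations (Remark~\ref{rem:algorithm}).

\section{Background}\label{sec:background}

\subsection{Directed graphs}

A \emph{weighted digraph} $G=(V,E,w)$ has a finite vertex set $V$, a set $E$ of ordered pairs of distinct vertices, and weights $w:E\to\R_{>0}$.
Both $(a,b)$ and $(b,a)$ may be edges.

\begin{defin}
\begin{enumerate}
  \item A \emph{walk} is a sequence $p=v_0\dots v_k$ with $(v_{i-1},v_i)\in E$ for each $i$. It is \emph{trivial} if $k=0$, and a \emph{path} if its vertices are distinct. Its length $\len(p)$ is the sum of the weights of its edges. For a path $p$, we write $p[x,y]$ for the subpath from $x$ to $y$.
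  \item We write $d(a,b)\in[0,\infty]$ for the least length of a path from $a$ to $b$. A path of that length is a \emph{geodesic}. Subpaths of geodesics are geodesics.
  \item A \emph{simple circuit} is a subgraph $C$ whose underlying undirected multigraph is a cycle. A pair of opposite edges is an example.
  \item A \emph{source} (respectively \emph{sink}) of $C$ is a vertex that both of its edges in $C$ leave (respectively enter). A simple circuit with no source is a \emph{directed cycle}. One with exactly one source is a \emph{bubble}; it consists of two paths from its source to its sink, called its \emph{sides}.
\end{enumerate}
\end{defin}

\subsection{Path homology}

Coefficients lie in a non-zero commutative ring $R$.
Whenever we speak of dimensions or barcodes, $R$ is a field.

For a digraph $H$, let $\Omega_0(H)$ and $\Omega_1(H)$ be the free modules on its vertices and its edges.
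We write $ab$ for the generator $(a,b)$, and use the convention $aa=0$.
An \emph{allowed $2$-path} is a symbol $aub$ such that $(a,u)$ and $(u,b)$ are edges.
The boundary maps are
\[
  \partial(ab)=b-a,\qquad \partial(aub)=au+ub-ab.
\]
The module $\Omega_2(H)$ consists of the linear combinations of allowed $2$-paths whose boundary lies in $\Omega_1(H)$.
These are the first terms of the regular path complex~\cite{GLMY1}.

\begin{notation}
The \emph{cycle space} $Z(H)$ is the kernel of $\partial:\Omega_1(H)\to\Omega_0(H)$.
It is free, and its rank is the \emph{circuit rank}.
For a walk $p$, let $[p]$ be the sum of its edges.
For a simple circuit $C$, let $[C]\in Z(H)$ be the signed sum of its edges, which is defined up to sign.
A \emph{cycle basis} is a family of simple circuits $C_i$ such that the $[C_i]$ form a basis of $Z(H)$.
The fundamental circuits of a spanning forest are one example.
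\end{notation}

Let $f$ be a function from simple circuits to $[0,\infty]$, and let $R$ be a field.
A cycle basis is a \emph{minimum cycle basis} for $f$ if its list of values of $f$, sorted increasingly, is lexicographically least.
For $k$ at most the circuit rank, put
\begin{equation}\label{eq:minmax}
  f_k(H)=\min\bigl\{\max_{i\le k}f(C_i) \;:\; [C_1],\dots,[C_k]\text{ are linearly independent}\bigr\}.
\end{equation}
By the greedy algorithm for matroids, $f_k(H)$ is the $k$th value in any minimum cycle basis.

\subsection{Grounded persistent path homology}

\begin{defin}[{\cite[\S3]{CHT}}]
For $t\ge0$, let $G^t$ be the digraph on $V$ whose edges are the pairs $a\ne b$ with $d(a,b)\le t$, and put
\[
  \gh(G,t)=Z(G\cup G^t)\big/\partial\Omega_2(G^t).
\]
With the maps induced by inclusion, these modules form the persistence module $\gH(G)$.
\end{defin}

If $C$ is a subgraph of $G$ with the inherited weights, then $C^t\subseteq G^t$ for all $t$.
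Hence the inclusion induces a morphism $\gH(C)\to\gH(G)$.

\begin{notation}
Since $G^0$ has no edges, $\gh(G,0)=Z(G)$.
We write $\kappa_t:Z(G)\to\gh(G,t)$ for the structure map and $K_t(G)$ for its kernel.
A \emph{persistence basis} is a basis of $Z(G)$ such that, for every $t$, its members outside $K_t(G)$ are mapped by $\kappa_t$ bijectively onto a basis of $\gh(G,t)$.
\end{notation}

All barcodes to which we apply $d_B$ consist of intervals $[0,\delta)$.
Matching $[0,\delta)$ with $[0,\delta')$ costs $|\delta-\delta'|$, read as $0$ if both are infinite, and leaving $[0,\delta)$ unmatched costs $\delta/2$.
The distance $d_B$ is the minimum, over partial matchings, of the largest cost.

\section{Interpretation of GrPPH}\label{sec:interpretation}

We first find generators of $K_t(G)$ that are made of paths in $G$.
We then cut these generators into simple circuits without increasing $t$, and finally extract a basis.
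The first two steps work over any ring.

\subsection{Squares and detours}

Fix $t\ge0$, and call a path in $G$ \emph{short} if its length is at most $t$.
The next two lemmas are known; we include their proofs because Appendix~\ref{app:flag} refers to them.

\begin{lemma}[{cf.~\cite[Proposition~2.9]{GLMY2}}]\label{lem:boundaries}
For any digraph $H$, the module $\partial\Omega_2(H)$ is spanned by the chains
\[
  au+ub-av-vb
\]
in which each of $(a,u),(u,b),(a,v),(v,b)$ is an edge of $H$ or a pair of equal vertices.
\end{lemma}
\begin{proof}
Read $aub$ as $0$ when $u\in\{a,b\}$; the formula for $\partial(aub)$ remains valid.
Each listed chain lies in $\Omega_1(H)$ and equals $\partial(aub-avb)$, so it lies in $\partial\Omega_2(H)$.

Conversely, take $\omega\in\Omega_2(H)$, and let $\sum_u c_u\,aub$ be its part with given endpoints $a,b$.
If $a=b$ or $(a,b)$ is an edge, each $\partial(aub)$ is a listed chain with $v=a$.
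Otherwise the coefficient $-\sum_u c_u$ of $ab$ in $\partial\omega$ must vanish, so this part is a combination of differences $aub-avb$.
\end{proof}

\begin{lemma}[{\cite[\S4.1]{CHT}}]\label{lem:paths}
If $p$ is a short path from $a$ to $b$, then $[p]-ab\in\partial\Omega_2(G^t)$.
\end{lemma}
\begin{proof}
Write $p=v_0\dots v_k$.
All pairs $(v_i,v_j)$ with $i<j$ are edges of $G^t$, and
$[p]-ab=\sum_{i=1}^{k-1}\partial(v_0v_iv_{i+1})$.
\end{proof}

\begin{defin}
\begin{enumerate}
  \item A \emph{$t$-square} is a quadruple $(p_1,p_2;q_1,q_2)$ of short paths, possibly trivial, whose concatenations $p=p_1p_2$ and $q=q_1q_2$ are walks with the same start and the same end. Its \emph{cycle} is $[p]-[q]$.
  \item The square is \emph{simple} if $p$ and $q$ are the sides of a bubble, or if one of them is trivial and the other goes once around a directed cycle.
  \item A \emph{$t$-detour} is a pair $(e,q)$, where $e=(a,b)$ is an edge of any weight and $q\ne e$ is a short path from $a$ to $b$. Its \emph{cycle} is $e-[q]$.
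  \item A square is \emph{geodesic} if its four paths are geodesics. A detour is \emph{geodesic} if $q$ is.
\end{enumerate}
\end{defin}

The edge and the path of a detour always form a bubble.
So the cycle of a simple square, or of any detour, is $\pm[C]$ for a simple circuit $C$.
We say that the square or detour \emph{traces} $C$.

\begin{prop}\label{prop:relations}
The map $\kappa_t$ is surjective.
Its kernel $K_t(G)$ contains the cycles of all $t$-squares and $t$-detours, and it is spanned by the cycles of the geodesic ones.
\end{prop}
\begin{proof}
Work modulo $\partial\Omega_2(G^t)$.
By Lemma~\ref{lem:paths}, the cycle of a $t$-detour is congruent to $0$, and the cycle of a $t$-square is congruent to one of the chains of Lemma~\ref{lem:boundaries}.
Hence both lie in $K_t(G)$.

Choose a geodesic $P_{ab}$ from $a$ to $b$ whenever $d(a,b)<\infty$.
Define a linear map $\rho:\Omega_1(G\cup G^t)\to\Omega_1(G)$ by
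\[
  \rho(ab)=\begin{cases} ab & \text{if }(a,b)\in E,\\ [P_{ab}] & \text{otherwise.}\end{cases}
\]
Then $\partial\rho=\partial$, and $\rho(z)-z\in\partial\Omega_2(G^t)$ for all $z$ by Lemma~\ref{lem:paths}.
This gives surjectivity, as in~\cite[\S4.1]{CHT}.

Let $N$ be the span of the cycles of geodesic $t$-squares and geodesic $t$-detours.
If $d(a,b)\le t$, then $\rho(ab)-[P_{ab}]$ is zero or the cycle of a geodesic $t$-detour.
Therefore each chain of Lemma~\ref{lem:boundaries}, for $H=G^t$, satisfies
\[
  \rho(au+ub-av-vb)\equiv[P_{au}]+[P_{ub}]-[P_{av}]-[P_{vb}]\equiv0\pmod N.
\]
So $\rho(\partial\Omega_2(G^t))\subseteq N$.
Any $z\in K_t(G)$ lies in $\partial\Omega_2(G^t)$ and satisfies $z=\rho(z)$, and hence lies in $N$.
\end{proof}

The walks of a square may meet themselves and each other.
The following lemma removes these intersections.
It works because a concatenation of two short paths stays of that form when we pass to a subwalk or delete a closed subwalk.

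\begin{lemma}\label{lem:cut}
The cycle of a $t$-square is a sum of cycles of simple $t$-squares.
These can be taken geodesic if the original square is geodesic.
\end{lemma}
\begin{proof}
We use induction on the total number of edges of $p$ and $q$, counted with multiplicity.
Every path in the squares constructed below is trivial or is a subpath of one of $p_1,p_2,q_1,q_2$.
It is therefore short, and it is a geodesic if those four are.

\textbf{Case 1: $p$ or $q$ repeats a vertex.}
By symmetry suppose $p=v_0\dots v_k$ does, and let $p_1=v_0\dots v_j$.
Choose $i<l$ with $v_i=v_l$ and $l-i$ minimal.
Then $\gamma=v_i\dots v_l$ goes once around a directed cycle.
Since $p_1$ and $p_2$ are paths, $i<j<l$.
Hence $[\gamma]$ is the cycle of the simple $t$-square $(v_i\dots v_j,\ v_j\dots v_l;\ v_i,\ v_i)$.
The remainder $[p]-[q]-[\gamma]$ is the cycle of the $t$-square
\[
  (v_0\dots v_i,\ v_l\dots v_k;\ q_1,\ q_2),
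\]
which has fewer edges.

\textbf{Case 2: $p$ and $q$ are paths from $a$ to $b$ with a common vertex $x\notin\{a,b\}$.}
Then
\[
  [p]-[q]=\bigl([p[a,x]]-[q[a,x]]\bigr)+\bigl([p[x,b]]-[q[x,b]]\bigr).
\]
Each of the four subpaths on the right is non-trivial, and is a concatenation of two short paths, one of which may be trivial.
So both terms are cycles of $t$-squares with fewer edges.

\textbf{Case 3: $p$ and $q$ are paths that share only their endpoints.}
If they are both trivial, or are the same edge, the cycle is $0$.
Otherwise they are the sides of a bubble and the square is simple.
\end{proof}

\subsection{Circuit lifetimes}

\begin{defin}
The \emph{scale} $\sigma(C)$ of a simple circuit $C$ is the least $t$ such that $C$ is traced by a simple $t$-square or a $t$-detour, and $\infty$ if there is no such $t$.
\end{defin}

The scale depends only on the directions and weights of the edges of $C$.
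To write it out, define for a path $p$ from $a$ to $b$
\[
  h(p)=\min_{u\in p}\ \max\bigl(\len(p[a,u]),\len(p[u,b])\bigr).
\]
A quantity of this kind is used in~\cite[\S4.2]{CHT} to bound death times from above.
Directly from the definition,
\begin{equation}\label{eq:scale}
\sigma(C)=
\begin{cases}
  \displaystyle\min_{u\ne v}\max\bigl(\len(C[u,v]),\len(C[v,u])\bigr) & \text{for a directed cycle,}\\
  \max(h(p),h(q)) & \text{for sides $p,q$ of two or more edges each,}\\
  \min\bigl(\max(w(e),h(q)),\ \len(q)\bigr) & \text{for sides $e,q$ with $e$ a single edge,}\\
  \infty & \text{for two or more sources,}
\end{cases}
\end{equation}
where $C[u,v]$ is the path in $C$ from the vertex $u$ to the vertex $v$.

\begin{theorem}\label{thm:kernel}
Over any ring and for all $t\ge0$,
\[
  \gh(G,t)\cong Z(G)/K_t(G),\qquad
  K_t(G)=\bigl\langle\,[C] \;:\; C\text{ a simple circuit with }\sigma(C)\le t\,\bigr\rangle.
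\]
The circuits traced by geodesic simple $t$-squares and geodesic $t$-detours already span $K_t(G)$.
\end{theorem}
\begin{proof}
Combine Proposition~\ref{prop:relations} with Lemma~\ref{lem:cut}.
\end{proof}

Taking $G=C$ shows that $\gH(C)$ is the interval module on $[0,\sigma(C))$, as stated in the introduction.

\subsection{Representatives}

Now let $R$ be a field and let $m$ be the circuit rank of $G$.
There are finitely many values $0=t_0<t_1<\dots<t_r$ such that $G^t$ is constant on each $[t_j,t_{j+1})$ and on $[t_r,\infty)$.
For $1\le k\le m$ put
\begin{equation}\label{eq:delta}
  \delta_k(G)=\min\{t\ge0 : \dim K_t(G)\ge k\},
\end{equation}
with $\min\emptyset=\infty$.
Since every $\kappa_t$ is surjective, $\B(G)$ consists of the intervals $[0,\delta_k(G))$.
In the notation~\eqref{eq:minmax}, Theorem~\ref{thm:kernel} gives
\begin{equation}\label{eq:delta-sigma}
  \delta_k(G)=\sigma_k(G).
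\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:intro-main}]
Let $C_1,\dots,C_m$ be a cycle basis, ordered by increasing scale, and consider the morphism $\Phi:\bigoplus_i\gH(C_i)\to\gH(G)$.
At time $t$, its domain has the basis $\{[C_i]:\sigma(C_i)>t\}$.
The remaining $[C_i]$ lie in $K_t(G)$, so $\Phi_t$ is onto $Z(G)/K_t(G)$.
This space has dimension $\#\{k:\delta_k(G)>t\}$.
Hence $\Phi$ is an isomorphism if and only if $\sigma(C_k)=\delta_k(G)$ for all $k$.
By~\eqref{eq:delta-sigma}, this holds exactly for the minimum cycle bases.
Any family of simple circuits satisfying (a) is a cycle basis, as one sees at $t=0$.
This proves the last assertion of the theorem.

It remains to find a minimum cycle basis satisfying (b).
Start with the empty basis of $K_0(G)=0$.
For $j=1,\dots,r$, extend the chosen basis of $K_{t_{j-1}}(G)$ to a basis of $K_{t_j}(G)$, using circuits traced by geodesic simple $t_j$-squares and geodesic $t_j$-detours.
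This is possible by Theorem~\ref{thm:kernel}.
A circuit added at step $j$ has scale at most $t_j$, and lies in no $K_t(G)$ with $t<t_j$, so its scale equals $t_j$.
Finally, extend to a basis of $Z(G)$ using fundamental circuits of a spanning forest.
These last circuits lie in no $K_t(G)$, so they have infinite scale.
The resulting cycle basis has $\sigma(C_k)=\delta_k(G)$ for all $k$, so it satisfies both (a) and (b).
\end{proof}

\begin{rem}
The circuits $C_i$ of scale $t_j$ give a basis of the kernel of $\gh(G,t_{j-1})\to\gh(G,t_j)$.
This is the form in which the conjecture is posed in~\cite[\S4.3]{CHT}.
The theorem also gives the exact death time of every non-zero cycle $\sum_i c_i[C_i]$, namely $\max\{\sigma(C_i):c_i\ne0\}$.
\end{rem}

\begin{rem}
In a wedge or a disjoint union of $G_1$ and $G_2$, each simple circuit lies in $G_1$ or in $G_2$.
So Theorem~\ref{thm:kernel} also contains the decomposition theorem~\cite[Theorem~1.2]{CHT}.
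\end{rem}

\begin{rem}\label{rem:algorithm}
The proof of Proposition~\ref{prop:relations} uses only the squares and detours built from the fixed geodesics $P_{ab}$.
There are at most $|V|^4+|E|$ of these.
Lemma~\ref{lem:cut} cuts each square into at most $4|V|$ simple ones, by a procedure that does not depend on $t$.
Add the fundamental circuits of a spanning forest to this list, sort by scale, and select independent circuits greedily, as in Horton's algorithm~\cite{Hor}.
The result is a basis as in Theorem~\ref{thm:intro-main}.
\end{rem}

\section{Stability analysis of GrPPH}\label{sec:stability}

In this section $R$ is a field.
Each operation $G\mapsto G'$ below identifies $Z(G)$ with $Z(G')$.
We compare the spaces $K_t(G)$ and $K_t(G')$ on the generators from Section~\ref{sec:interpretation}, and then apply~\eqref{eq:delta}.

\subsection{Edge subdivision}

To \emph{subdivide} an edge is to replace it by a path of two or more edges, of the same total weight, through new vertices.
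We call the vertices of $G$ \emph{old}.
A new vertex has one incoming and one outgoing edge, so it is never a source or a sink of a simple circuit.

\begin{theorem}\label{thm:subdivision}
Let $G'$ be obtained from $G$ by subdividing some edges, each of weight at most $W$.
Then for all $k$,
\[
  \delta_k(G)-W/2\;\le\;\delta_k(G')\;\le\;\max(\delta_k(G),W).
\]
Consequently $d_B(\B(G),\B(G'))\le W/2$.
\end{theorem}
\begin{proof}
A $t$-square of $G$ becomes a $t$-square of $G'$.
A $t$-detour $(e,q)$ of $G$ remains a $t$-detour if $e$ is not subdivided, and becomes a $\max(t,W)$-square if it is.
So $K_t(G)\subseteq K_{\max(t,W)}(G')$, which gives the upper bound.

For the lower bound we show that $K_t(G')\subseteq K_{t+W/2}(G)$.
The edge of a $t$-detour of $G'$ joins a source to a sink, so both its ends are old.
It is therefore an undivided edge, and the detour comes from a $t$-detour of $G$.

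Next take a simple $t$-square of $G'$ that traces a bubble.
Its source and sink are old.
On each side, if the vertex where the two paths join is new, move it to the nearer end of the edge of $G$ containing it.
It moves by at most $W/2$, so we obtain a $(t+W/2)$-square of $G$ with the same cycle.

Finally take a directed cycle of $G'$, cut at two vertices into arcs of length at most $t$, and view it as a metric circle.
If both cut points are new, slide them forward at equal speed until one reaches an old vertex.
This keeps the lengths of the arcs, and the other point stays in its closed subdivided edge.
So we may assume that one cut point is old and that the other is within $W/2$ of an old vertex.
Move the second point to that vertex.
Both arcs now have length at most $t+W/2$.
If the two points coincide, the whole cycle has length at most $t+W/2$ and we cut at any two old vertices instead.
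In either case the cycle lies in $K_{t+W/2}(G)$.

The two bounds show that $\delta_k(G)$ and $\delta_k(G')$ are both finite or both infinite.
Match the $k$th intervals whenever this costs at most $W/2$.
For any other $k$ we have $\delta_k(G)<\delta_k(G')\le W$, and leaving both intervals unmatched costs at most $W/2$.
\end{proof}

\subsection{Edge collapse}

Suppose $e=(a,b)$ is the only edge leaving $a$ and the only edge entering $b$.
Following~\cite[\S5.4]{CHT}, the \emph{collapse} $G'$ is obtained by deleting $e$, identifying $a$ and $b$ to one vertex $v$, and adding $w(e)/2$ to the weight of each edge at $v$.
We assume $(b,a)\notin E$, so that no self-loop is created.

\begin{theorem}\label{thm:collapse}
For such a collapse, $|\delta_k(G)-\delta_k(G')|\le w(e)/2$ for all $k$.
Consequently $d_B(\B(G),\B(G'))\le w(e)/2$.
\end{theorem}
\begin{proof}
Put $\epsilon=w(e)/2$.
Define $\phi(a)=-\epsilon$, $\phi(b)=\epsilon$, and $\phi=0$ on the other vertices.
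A path $p$ from $x$ to $y$ in $G$ maps to a walk $\bar p$ in $G'$.
Checking one edge at a time gives
\begin{equation}\label{eq:potential}
  \len(\bar p)=\len(p)+\phi(x)-\phi(y).
\end{equation}

We first show that $K_t(G)\subseteq K_{t+\epsilon}(G')$.
Let $\len(p)\le t$.
A path that contains both $a$ and $b$, but not $e$, must start at $b$ and end at $a$.
So if $(x,y)\ne(b,a)$, then $\bar p$ is a path of length at most $t+\epsilon$.
If $(x,y)=(b,a)$, then $p$ has an interior vertex.
Cutting there writes the closed walk $\bar p$ as two paths of length at most $t+\epsilon$, so $[\bar p]\in K_{t+\epsilon}(G')$.
In that case we may replace $\bar p$ by the trivial path at $v$.
After these replacements, a $t$-square maps to a $(t+\epsilon)$-square.
The edge of a $t$-detour is not $e$, since $e$ is the only path from $a$ to $b$, and it is not $(b,a)$.
Hence a $t$-detour maps to a $(t+\epsilon)$-detour.

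We now show that $K_t(G')\subseteq K_{t+\epsilon}(G)$.
The edges entering $v$ come from edges entering $a$, and the edges leaving $v$ come from edges leaving $b$.
So every path of $G'$ lifts to a path of $G$, if we lift an endpoint $v$ to $a$ and insert $e$ before any edge leaving $v$.
By~\eqref{eq:potential} the length grows by at most $\epsilon$.
Hence a $t$-square lifts to a $(t+\epsilon)$-square.
The edge of a $t$-detour of $G'$ comes from an edge $(x,y)$ of $G$ with $x\ne a$ and $y\ne b$.
Its path lifts to a path from $x$ to $y$, which is no longer because $\phi(x)\ge0\ge\phi(y)$.
Hence a $t$-detour lifts to a $t$-detour.
\end{proof}

\begin{example}
Let $G$ be a bubble whose sides have three and two edges, all of weight $1$.
By~\eqref{eq:scale} its barcode is $\{[0,2)\}$.
Halving the middle edge of the longer side gives $\{[0,3/2)\}$, and so does collapsing that edge.
The bottleneck distance is $1/2$, so the constants in Theorems~\ref{thm:subdivision} and~\ref{thm:collapse} cannot be lowered.
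\end{example}

\subsection{Iterated medial subdivision}

Let $G_n$ be obtained by subdividing every edge of $G$ into $2^n$ equal parts, and put $W_n=2^{-n}\max_{e\in E}w(e)$.
Recall the weight $\lambda$ from Theorem~\ref{thm:intro-stab}.
The following result completes the proof of that theorem.

\begin{theorem}\label{thm:limit}
For every weighted digraph $G$, every $n\ge1$ and every $k$,
\[
  \tfrac12\lambda_k(G)\;\le\;\delta_k(G_n)\;\le\;\tfrac12\lambda_k(G)+\tfrac12W_n.
\]
\end{theorem}
\begin{proof}
The simple circuits of $G_n$ are the subdivisions $C_n$ of the simple circuits $C$ of $G$, and they satisfy the same linear relations.
No side of a bubble in $G_n$ is a single edge, so the third line of~\eqref{eq:scale} does not occur.
Cutting a path, or a directed cycle, of length $L$ into two paths leaves one of length at least $L/2$.
Cutting at the vertex nearest the midpoint, measured from any base vertex in the case of a cycle, leaves two of length at most $(L+W_n)/2$.
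Hence
\[
  \tfrac12\lambda(C)\le\sigma(C_n)\le\tfrac12\lambda(C)+\tfrac12W_n.
\]
Now apply~\eqref{eq:minmax} and~\eqref{eq:delta-sigma}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Small and symmetric digraphs}

\begin{example}\label{ex:four}
Take the paths $a\to u\to b$ and $a\to v\to b$ with unit weights, and add an edge $(a,b)$ of weight $3/2$.
The square has scale $1$ and both triangles have scale $3/2$.
So the barcode is $\{[0,1),[0,3/2)\}$, and the first feature is represented only by multiples of the square.
Every non-trivial geodesic in the square is a single edge.
Thus the number four in Theorem~\ref{thm:intro-main}(b) is optimal, and representatives cannot in general be chosen chordless or isometrically embedded.
\end{example}

\begin{example}
Let $\Gamma$ be a simple undirected graph, and form $G$ by replacing each edge with two opposite edges of weight $1$.
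These pairs have scale $1$ and span the kernel of the map from $Z(G)$ onto the cycle space of $\Gamma$.
A simple circuit with $\ell$ edges has scale at least $\lceil\ell/4\rceil$.
Each cycle of $\Gamma$ lifts to a bubble attaining this bound, with sides of $\lceil\ell/2\rceil$ and $\lfloor\ell/2\rfloor$ edges.
So $\B(G)$ consists of one copy of $[0,1)$ for each edge of $\Gamma$, together with the intervals $[0,\lceil\ell_i/4\rceil)$, where the $\ell_i$ are the lengths in a shortest cycle basis of $\Gamma$ over $R$.
This is the discrete counterpart of the death times $\ell_i/4$ in~\cite{Gas}.
\end{example}

\subsection{Integer coefficients}

Let $X$ be a finite simplicial complex.
Let $G_X$ have the simplices of $X$ as its vertices, with an edge $(\alpha,\beta)$ of weight $1$ whenever $\alpha\subsetneq\beta$.
Then $G_X^t$ has no edges for $t<1$, and equals $G_X$ for $t\ge1$.
In degrees at most $2$, the path complex of $G_X$ is the chain complex of the barycentric subdivision of $X$.
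Therefore
\begin{equation}\label{eq:poset}
  \gh(G_X,t)\cong H_1(X;R)\qquad\text{for }t\ge1.
\end{equation}
Taking $X$ to be the projective plane shows that the barcode can depend on the field, and that torsion can prevent any persistence basis over $\Z$.
Torsion is not the only obstruction to a basis of simple circuits.

\begin{theorem}\label{thm:integers}
For every $N\ge1$ there is an acyclic digraph $G$ with unit weights such that
\begin{enumerate}
  \item over $\Z$, every $\gh(G,t)$ is free and a persistence basis exists; but
  \item every persistence basis over $\Z$ contains a cycle that is not an integer combination of $N$ or fewer simple circuits.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $6N+1$ distinct primes $\ell_j$, and let $L$ be their product.
Let $c$ be a simplicial circle with three vertices.
For each $j$, let $M_j$ be a triangulated mapping cylinder of an $\ell_j$-fold covering $c\to S^1$ that contains $c$ as a subcomplex.
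(Take the simplicial mapping cylinder of a $3\ell_j$-gon covering a $3$-gon, and join the $3\ell_j$-gon to $c$ by a triangulated annulus.)
Then $H_1(M_j;\Z)$ is infinite cyclic, with a generator $x_j$ satisfying $[c]=\ell_jx_j$.

Glue the $M_j$ along $c$ to form $X$.
By the Mayer--Vietoris sequence, $H_1(X;\Z)$ is generated by $[c]$ and the $x_j$, subject to the relations $[c]=\ell_jx_j$.
Define $\theta:H_1(X;\Z)\to\Z$ by $\theta([c])=L$ and $\theta(x_j)=L/\ell_j$.
It is onto, because the numbers $L/\ell_j$ have no common factor.
It maps $\langle[c]\rangle$ isomorphically onto $L\Z$, and both subgroups have index $L$.
So $\theta$ is an isomorphism.

Put $G=G_X$.
By~\eqref{eq:poset}, $\gh(G,t)$ is $Z(G)$ for $t<1$ and $\Z$ for $t\ge1$.
A basis of $K_1(G)$, together with a cycle on which $\theta$ is $1$, is a persistence basis.
This proves (a).

Exactly six vertices of $G$ are simplices of $c$.
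Deleting them from a simple circuit leaves at most six connected pieces, and the vertices of each piece are simplices of a single $M_j$.
Hence any $N$ simple circuits lie in the barycentric subdivision of $\bigcup_{i\ne j}M_i$ for some $j$.
The first homology of this union is generated by the $x_i$ with $i\ne j$, and each $\theta(x_i)$ is divisible by $\ell_j$.
So $\theta$ is divisible by $\ell_j$ on every integer combination of these circuits.
A persistence basis must contain a cycle on which $\theta$ is $\pm1$, which proves (b).
\end{proof}

In this example the barcode is the same over every field and has one infinite interval.
Yet each simple circuit dies at time $1$ over some $\mathbb F_{\ell_j}$.
So the circuits in Theorem~\ref{thm:intro-main} must be allowed to depend on the field, even when the barcode does not.

\subsection{The non-regular complex and the standard pipeline}

\begin{example}
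In the non-regular path complex~\cite{GLMY1}, the symbol $aa$ is not set to $0$, and it must cancel in the boundary of an element of $\Omega_2$.
Let $G$ have the edges $(a,b),(b,a),(a,c),(c,a)$, of weight $1$.
The non-regular $\Omega_2(G^1)$ is spanned by $aba-aca$.
So with this complex $K_1(G)$ is spanned by $ab+ba-ac-ca$.
It contains no simple circuit, and the feature $[0,1)$ has no simple representative.
\end{example}

\begin{example}
Let $C_1$ and $C_2$ be disjoint copies of the four-edge circuit with two sources, with edge weights $1$ and $2$ respectively.
Form $G$ by adding an edge of weight $3$ from each vertex of $C_1$ to its copy in $C_2$.
Consider the ungrounded module $H_1(G^t)=Z(G^t)/\partial\Omega_2(G^t)$ of~\cite{CM}.
We have $G^2=C_1\sqcup C_2$ and $G^3=G$, and $\Omega_2(G^3)$ is spanned by the four squares of the annulus between $C_1$ and $C_2$.
So the kernel of $H_1(G^2)\to H_1(G^3)$ is spanned by $[C_1]-[C_2]$.
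In any persistence basis, the representative of the feature $[2,3)$ is therefore disconnected.
\end{example}

\appendix
\section{Grounded pipeline with other filtrations and the directed flag complex}\label{app:flag}

The grounded pipeline of~\cite[\S3.2]{CHT} allows other filtrations and other chain complexes.
For the \emph{directed flag complex}, one replaces $\Omega_2(H)$ by the span of the symbols $aub$ such that $(a,u)$, $(u,b)$ and $(a,b)$ are all edges of $H$.
We keep the notation $\kappa_t$, $K_t$ and $\delta_k$, and work over a field.

\subsection{Representatives}

\begin{defin}
Let $(F^tG)_{t\ge0}$ be an increasing family of digraphs on $V$ such that $F^0G$ has no edges.
Call a path $v_0\dots v_k$ in $G$ \emph{$F^t$-short} if $(v_i,v_j)$ is an edge of $F^tG$ for all $i<j$.
The filtration is \emph{hereditary} if, for every $t$ and every edge $(a,b)$ of $F^tG$, there is an $F^t$-short path from $a$ to $b$.
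\end{defin}

For example, fix $1\le r\le\infty$, and join $a$ to $b$ in $F^tG$ when the weights along some path from $a$ to $b$ have $\ell^r$-norm at most $t$.
This filtration is hereditary, and $r=1$ gives $G^t$.
The filtration of $G$ by edges of weight at most $t$ is also hereditary.

\begin{theorem}\label{thm:flag}
Replace $G^t$ by any hereditary filtration, and use either the regular path complex or the directed flag complex.
Then the grounded persistence module has a persistence basis of simple circuits, in which every finite feature is represented by a bubble or a directed cycle.
\end{theorem}
\begin{proof}
It suffices to show that each $\kappa_t$ is surjective and that each $K_t$ is spanned by bubbles and directed cycles.
We can then extend bases along the finite chain of subspaces $K_t$, as in the proof of Theorem~\ref{thm:intro-main}.

Section~\ref{sec:interpretation} uses two properties of short paths: they are closed under taking subpaths, and distinct vertices are joined by a short path exactly when they span an edge of the filtration.
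Both hold for $F^t$-short paths.
So for the regular path complex, Proposition~\ref{prop:relations} and Lemma~\ref{lem:cut} apply once we omit the word ``geodesic'' and let $P_{ab}$ be any short path from $a$ to $b$.

For the directed flag complex, call a $t$-square a \emph{$t$-triangle} if $q_1$ is non-trivial and $q_2$ is trivial.
The proof of Lemma~\ref{lem:paths} uses only simplices of the directed flag complex, so the lemma still holds.
The cycle of a $t$-triangle is therefore homologous to $au+ub-ab$ with $a\ne b$.
This chain is $0$ if $u\in\{a,b\}$, and otherwise it is the boundary of the simplex $aub$.
Hence the cycles of $t$-triangles and $t$-detours lie in $K_t$.
The map $\rho$ from Proposition~\ref{prop:relations} shows, as before, that they span $K_t$ and that $\kappa_t$ is surjective.

Now run the induction of Lemma~\ref{lem:cut} on a $t$-triangle.
In Case~1 only $p$ can repeat a vertex, and the remainder is again a $t$-triangle.
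So the directed cycle $[\gamma]$ is a difference of two elements of $K_t$, and lies in $K_t$.
In Case~2 both terms are cycles of $t$-triangles, because $q[a,x]$ and $q[x,b]$ are short and non-trivial.
Thus $K_t$ is spanned by $t$-detours, by bubbles traced by $t$-triangles, and by some directed cycles that consist of two short paths.
\end{proof}

The stronger statement of Theorem~\ref{thm:intro-main}(a) does not hold for the directed flag complex.
There, attaching a pendant edge to a directed cycle can change its death time~\cite[\S A.3]{CHT}.

\subsection{Iterated medial subdivision}

We return to the shortest-path filtration.
For digraphs that are not acyclic, the directed flag complex is known to behave unstably under subdivision~\cite{CHT2}.
Nevertheless the grounded barcodes of the iterated subdivisions always converge.
Put $\mu(C)=L/2$ for a directed cycle of length $L$, put $\mu(C)=\max(l_1/2,l_2)$ for a bubble with sides of lengths $l_1\ge l_2$, and put $\mu(C)=\infty$ otherwise.
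For a single bubble, the limit below was stated in~\cite[\S A.5]{CHT}.

\begin{theorem}
With the directed flag complex, every weighted digraph $G$ satisfies
\[
  \mu_k(G)\;\le\;\delta_k(G_n)\;\le\;\mu_k(G)+W_n
\]
for all $n\ge1$ and all $k$.
\end{theorem}
\begin{proof}
The proof of Theorem~\ref{thm:flag} applies with ``short'' meaning of length at most $t$.
The digraph $G_n$ has no detours, since each of its edges has a new endpoint.
So $K_t(G_n)$ is spanned by bubbles with one side of length at most $t$ and the other of length at most $2t$, and by directed cycles of length at most $2t$.
All of these have $\mu\le t$, which gives the lower bound.

For the upper bound, let $C$ be a simple circuit of $G_n$ with $\mu(C)$ finite.
We show that $\pm[C]$ is the cycle of a $(\mu(C)+W_n)$-triangle.
For a bubble, let $q_1$ be the shorter side and cut the longer side at the vertex nearest its midpoint.
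For a directed cycle $v_0v_1\dots v_{s-1}v_0$ of length $L$, every edge has weight less than $L/2$, because $n\ge1$.
So the least $j$ with $\len(v_0\dots v_j)\ge L/2$ satisfies $2\le j\le s-1$.
Take
\[
  p_1=v_0\dots v_j,\qquad p_2=v_j\dots v_{s-1}v_0v_1,\qquad q_1=v_0v_1.
\]
These are paths of length at most $L/2+W_n$, and $[p_1]+[p_2]-[q_1]=\pm[C]$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Acu}
V.~Acu\~na, R.~Grossi, G.~F. Italiano, L.~Lima, R.~Rizzi, G.~Sacomoto, M.-F. Sagot and B.~Sinaimeri.
On bubble generators in directed graphs.
\emph{Algorithmica} 82 (2020).

\bibitem{AC}
H.~Adams and B.~Coskunuzer.
Geometric approaches on persistent homology.
arXiv:2103.06408.

\bibitem{CHT}
T.~Chaplin, H.~A. Harrington and U.~Tillmann.
Grounded persistent path homology: a stable, topological descriptor for weighted digraphs.
\emph{Found. Comput. Math.} 25 (2025), 1711--1776.
Section and theorem numbers refer to the October 2022 version, arXiv:2210.11274.

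\bibitem{CHT2}
T.~Chaplin, H.~A. Harrington and U.~Tillmann.
A notion of homotopy for directed graphs and their flag complexes.
arXiv:2411.04572.

\bibitem{CM}
S.~Chowdhury and F.~M\'emoli.
Persistent path homology of directed networks.
\emph{Proc. SODA} (2018). arXiv:1701.00565.

\bibitem{DLW}
T.~K. Dey, T.~Li and Y.~Wang.
An efficient algorithm for 1-dimensional (persistent) path homology.
arXiv:2001.09549.

\bibitem{DIMZ}
S.~Di, S.~O. Ivanov, L.~Mukoseev and M.~Zhang.
On the path homology of Cayley digraphs and covering digraphs.
arXiv:2305.15683.

\bibitem{Gas}
E.~Gasparovic, M.~Gommel, E.~Purvine, R.~Sazdanovic, B.~Wang, Y.~Wang and L.~Ziegelmeier.
A complete characterization of the 1-dimensional intrinsic \v{C}ech persistence diagrams for metric graphs.
arXiv:1702.07379.

\bibitem{GLMY1}
A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T. Yau.
Homologies of path complexes and digraphs.
arXiv:1207.2834.

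\bibitem{GLMY2}
A.~Grigor'yan, Y.~Lin, Y.~Muranov and S.-T. Yau.
Homotopy theory for digraphs.
\emph{Pure Appl. Math. Q.} 10 (2014), 619--674.

\bibitem{Hor}
J.~D. Horton.
A polynomial-time algorithm to find the shortest cycle basis of a graph.
\emph{SIAM J. Comput.} 16 (1987), 358--366.

\bibitem{Virk}
\v{Z}.~Virk.
1-dimensional intrinsic persistence of geodesic spaces.
arXiv:1709.05164.

\end{thebibliography}
\end{document}
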